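# The switch Markov chain with side constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random graphs with given degrees are often required to match further statistics exactly, such as the numbers of edges between given classes of vertices. Canonical path arguments can accommodate one such constraint, using the mountain climbing theorem. We show that they can accommodate any fixed number, by proving a higher-dimensional substitute for that theorem. For a wide range of degree sequences, we deduce that a chain of bounded switches mixes rapidly under any fixed number of linear constraints with arbitrary bounded integer coefficients, provided that the prescribed values lie well inside the feasible region. Neither the degree condition nor the condition on the values can be omitted. We also obtain an approximation scheme for counting constrained factors of any graph, whenever near-solutions outnumber solutions by at most a polynomial factor.

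## 1 Introduction

A *switch* deletes two edges of a graph and rejoins their four ends in a different way. Repeated random switches are the standard method for sampling graphs with a given degree sequence. Following Kannan, Tetali and Vempala [16], rapid mixing was proved for regular sequences by Cooper, Dyer and Greenhill [4], and for irregular sequences which are not too dense by Greenhill [13]. Proofs for all degree sequences have recently appeared [10, 17].

In applications the degrees are seldom the only constraint. The partition adjacency matrix model [5] also fixes the number of edges between each pair of vertex classes. The same set of graphs must be sampled in exact tests for degree-corrected block models [1]. The usual canonical paths are of no use here, since they may stray far from the prescribed values. Bhatnagar, Randall, Vazirani and Vigoda [3], and later Amanatidis and Kleer [2], overcame this for a *single* side constraint. We treat any fixed number.

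Let $\boldsymbol d=(d_1,\dots,d_n)$ be a graphical sequence with positive entries, sum $M$ and maximum $d_{\max}$. Let $J$ be the sum of its $d_{\max}$ largest entries, and let $\Omega(\boldsymbol d)$ be the set of simple graphs on $[n]$ with these degrees. We identify a graph with its edge set, and call $|G\triangle G'|$ the *distance* between $G$ and $G'$. Throughout, $\|\cdot\|$ is the maximum norm.

Give each pair $e$ of vertices a vector $w(e)\in\mathbb R^r$ with $\|w(e)\|\le W$, and put
$$\sigma(G)=\sum_{e\in G}w(e),\qquad \Omega(\boldsymbol d,t)=\{G\in\Omega(\boldsymbol d):\sigma(G)=t\}.$$
The target $t$ is *$\gamma$-interior* if the cube $t+[-\gamma M,\gamma M]^r$ lies in the convex hull of $\sigma(\Omega(\boldsymbol d))$. The *$K$-switch chain*, defined in Section 2, rejoins $K$ edges at a time and rejects any move which leaves its state space.

**Theorem 1.1.** *Fix integers $r,W\ge1$ and a real number $\gamma\in(0,\frac12)$. There are constants $K$ and $C$ with the following property. Suppose that*
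$$J\le(\tfrac12-\gamma)M,\qquad d_{\max}\le M^{1-\gamma},\tag{1.1}$$
*that $w$ takes values in $\mathbb Z^r$, that $t$ is $\gamma$-interior, and that $\Omega(\boldsymbol d,t)\neq\emptyset$. Then:*

1. *The $K$-switch chain on $\Omega(\boldsymbol d,t)$ is irreducible, and its mixing time satisfies $\tau(\varepsilon)\le M^C(1+\log\varepsilon^{-1})$.*
2. *There is a polynomial-time almost uniform sampler for $\Omega(\boldsymbol d,t)$ which needs no starting graph. There is also a fully polynomial randomised approximation scheme (FPRAS) for $|\Omega(\boldsymbol d,t)|$.*

Condition (1.1) covers, for example:

- the sequences of [13], where $d_{\max}\le\frac14\sqrt M$;
- all regular sequences of degree at most $(\frac12-\gamma)n$.

The coefficients $w(e)$ need have no structure. The target may be extremely unlikely for a uniform element of $\Omega(\boldsymbol d)$, and no divisibility condition is imposed. Partition adjacency matrices on $c$ classes form the special case $r=\binom c2$, $W=1$. Forbidden pairs can also be allowed (Remark 4.3).

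Theorem 1.1 rests on general results about stability. Set $h=100(r+3)$. A graph $Z$ is a *near-realisation* of $(\boldsymbol d,t)$ if
$$\sum_v|\deg_Z(v)-d_v|\le h\qquad\text{and}\qquad\|\sigma(Z)-t\|\le hW.$$
For $k\ge2$, we call $(\boldsymbol d,t)$ *$k$-stable* if every near-realisation is within distance $k$ of $\Omega(\boldsymbol d,t)$. We call $\boldsymbol d$ *$k$-stable* if every graph satisfying the first inequality is within distance $k$ of $\Omega(\boldsymbol d)$. These are versions of the strong stability of [2]. In the next two theorems $w$ may be real, and the implied constants are absolute.

**Theorem 1.2.** *If $\Omega(\boldsymbol d,t)\ne\emptyset$ and $(\boldsymbol d,t)$ is $k$-stable, then the $k$-switch chain on $\Omega(\boldsymbol d,t)$ is irreducible and $\tau(\varepsilon)\le M^{O(k+r)}(1+\log\varepsilon^{-1})$.*

For soft constraints, ordinary switches suffice and no condition on a target is needed.

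**Theorem 1.3.** *Let $\boldsymbol d$ be $k$-stable, and let $\Phi:\mathbb R^r\to\mathbb R$ be convex and $\lambda$-Lipschitz. The Metropolis switch chain on $\Omega(\boldsymbol d)$ with weights $e^{-\Phi(\sigma(G))}$ satisfies*
$$\tau(\varepsilon)\le(Me^{\lambda W})^{O(k+r)}(1+\log\varepsilon^{-1}).$$

For sampling and counting, stability in a counting sense is enough. With all degrees equal to 1 and no side constraints, the next result is the criterion of Jerrum and Sinclair [15] for counting perfect matchings.

**Theorem 1.4.** *Fix $r$. Let $\Gamma$ be any graph on $[n]$, and let $w$ be integral. Let $\Omega$ be the set of subgraphs of $\Gamma$ which lie in $\Omega(\boldsymbol d,t)$, and suppose that $\Omega\ne\emptyset$. Suppose also that $\Gamma$ contains at most $p|\Omega|$ near-realisations, where $p$ is given. Then there are an almost uniform sampler for $\Omega$ and a randomised approximation scheme for $|\Omega|$, whose running times are polynomial in the input length, $p$ and $\varepsilon^{-1}$.*

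The main new tool is Lemma 2.1. It says that a zero-sum sequence of bounded vectors in $\mathbb R^r$ can be filled in one term at a time, with backtracking, so that the filled part always consists of $O(r)$ intervals and has sum $O(r)$.

Our exponents are much too large for practical use. We also do not settle approximate counting for targets on the boundary, which includes counting exact red–blue matchings in arbitrary graphs. Section 6 shows that Theorem 1.1(1) is false on the boundary, and false for unrestricted degree sequences.

### 1.1 Related work

Without side constraints, rapid mixing was extended to strongly stable sequences in [2] and to P-stable sequences in [7]. Fu, Qin and Wang [10] proved it for all bipartite sequences, and the preprint [17] does so for all graphical sequences. The parameter $J$ was used by Gao and Ohapkin [11].

Bhatnagar et al. [3] introduced backtracking canonical paths in order to sample matchings with a given number of red edges. Amanatidis and Kleer [2] adapted these paths to strongly stable partition adjacency matrices with two classes, and deduced rapid mixing for joint degree matrices with two degrees. Both papers use the mountain climbing theorem, as do Dyer, Jerrum and Müller [6] and Frieze and Pegden [9]. That theorem controls only one real-valued function.

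For a fixed number of classes, Czabarka, Székely, Toroczkai and Walker [5] gave a randomised algorithm which constructs one realisation. Almendra-Hernández, De Loera and Petrović [1] proved that switches connect the multigraph realisations, and that simple graphs need larger moves. An FPRAS for perfect matchings in general graphs is given in [18], but it does not address side constraints.

The proof of Lemma 2.1 draws on fair division. It encodes cuts by points of a sphere, as Hobby and Rice [14] did, and uses a case of the parametrised Borsuk–Ulam theorem [19]. Halving a set while controlling its number of intervals is an idea of Stromquist and Woodall [21], whose theorem has been applied to matchings with several budgets [12]. Their theorem gives one balanced set of each size. We need a *path* of balanced sets, and we know of no earlier result which provides one for $r\ge2$.

## 2 The chains and multicommodity flow

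The $K$-switch chain on a set $\Omega\subseteq\Omega(\boldsymbol d)$ stays put with probability $\frac12$. Otherwise it chooses a uniformly random set $F$ of $\min\{K,M/2\}$ edges of the current graph $G$, cuts them in half, and pairs the half-edges uniformly at random to form a new set $F'$. The result $G'$ is accepted if it is a simple graph in $\Omega$.

A given simple $F'$ arises from $\prod_v\deg_F(v)!$ pairings, and the same number lead from $F'$ back to $F$. Hence the chain is symmetric. Each nonzero transition probability is at least $1/(2M^K)$. For $K=2$ this is the usual switch chain, apart from its holding probability. The *Metropolis* chain for weights $\omega$ accepts $G'$ only with probability $\min\{1,\omega(G')/\omega(G)\}$.

### 2.1 Multicommodity flow

Let $P$ be a lazy chain, reversible with respect to $\pi$. A *flow* $f$ routes $\pi(G)\pi(G')$ units from $G$ to $G'$ along simple paths of transitions, for each pair $G\ne G'$. Write $f(X,Y)$ for the amount passing through the transition $(X,Y)$, and $\ell(f)$ for the length of the longest path used. Sinclair [20] proved that
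$$\tau(\varepsilon)\le\rho(f)\,\ell(f)\left(\log\frac1{\min\pi}+\log\varepsilon^{-1}\right),\qquad \rho(f)=\max_{(X,Y)}\frac{f(X,Y)}{\pi(X)P(X,Y)}.\tag{2.1}$$

### 2.2 Paths of balanced sets

A *cut* of $S\subseteq[N]$ is an index $i<N$ such that exactly one of $i,i+1$ belongs to $S$. A *path* of sets is a sequence in which consecutive sets differ in one element.

**Lemma 2.1.** *Let $v_1,\dots,v_N\in\mathbb R^r$ satisfy $\|v_i\|\le1$ and $\sum_iv_i=0$. There is a path from $\emptyset$ to $[N]$ on which every set $S$ has at most $4r+8$ cuts and satisfies $\|\sum_{i\in S}v_i\|\le2r+4$.*

We first prove the topological fact which we need (compare [19]). Let $\mathbb S^c$ be the unit sphere in $\mathbb R^{c+1}$, with coordinates $x_0,\dots,x_c$. A subset of $\mathbb S^c\times[0,T]$ is *symmetric* if it is invariant under $(x,u)\mapsto(-x,u)$.

**Lemma 2.2.** *Let $F:\mathbb S^c\times[0,T]\to\mathbb R^c$ be continuous, with $F(-x,u)=-F(x,u)$ and $F(x,0)=0$. Let $X_0$ be a symmetric subset of $X=F^{-1}(0)$ which is open and closed in $X$ and contains $\mathbb S^c\times\{0\}$. Then $X_0$ meets $\mathbb S^c\times\{T\}$.*

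*Proof.* Suppose not. By compactness, $X_0$ has a symmetric open neighbourhood $U$ in the cylinder whose closure misses both $X\setminus X_0$ and $\mathbb S^c\times\{T\}$. Then $F$ is bounded away from zero on $\overline U\setminus U$.

Approximate $F$ by a smooth map $\widetilde F$, odd in $x$, such that:

- $\widetilde F$ has no zero on $\overline U\setminus U$;
- for $u$ near $0$ it equals a small nonzero constant times $(x_1,\dots,x_c)$;
- $0$ is a regular value of $\widetilde F$.

This is possible by the transversality theorem, since odd maps are sections of a vector bundle over $\mathbb{RP}^c\times[0,T]$. After identifying $x$ with $-x$, the zeros of $\widetilde F$ in $U$ form a compact 1-manifold. Its boundary is the single point $(\pm(1,0,\dots,0),0)$, which is impossible. ∎

*Proof of Lemma 2.1.* Let $\mathcal B(q,D)$ be the family of sets $S$ with at most $q$ cuts and $\|\sum_{i\in S}v_i\|\le D$. This family is closed under complementation. Put $c=r+1$.

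We claim that if $\mathcal B(q,D)$ contains a path from $\emptyset$ to $[N]$, then so does
$$\mathcal B'=\mathcal B\bigl(\tfrac q2+2c+2,\ \tfrac D2+c+1\bigr).$$
This suffices. Starting from $q=D=N$, the parameters converge to $(4c+4,\,2c+2)=(4r+8,\,2r+4)$. Since there are only finitely many sets, the families are eventually contained in the limiting one.

Let $\emptyset=S_0,\dots,S_T=[N]$ be a path in $\mathcal B(q,D)$. The plan is to halve every set on this path, in a continuous way.

**Halving.** For integer $u$, let $s_i(u)$ indicate that $i\in S_u$, and let $g_i(u)$ indicate that $i$ is a cut of $S_u$. Extend both to $[0,T]$ by linear interpolation.

Given $x\in\mathbb S^c$, divide $[0,N]$ into consecutive intervals of lengths $Nx_0^2,\dots,Nx_c^2$, and give the $j$th interval the sign of $x_j$. Let $a_i(x)$ be the length of the positive part of $[i-1,i]$. Then $a_i$ is continuous, $a_i(-x)=1-a_i(x)$, and at most $c$ of the $a_i(x)$ are fractional. Define
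$$F(x,u)=\Bigl(\sum_i(2a_i(x)-1)s_i(u)v_i,\ \ \sum_i(2a_i(x)-1)g_i(u)\Bigr)\in\mathbb R^c$$
and $y_i(x,u)=a_i(x)s_i(u)$. The map $F$ satisfies the hypotheses of Lemma 2.2.

**Rounding.** A *rounding* of $y\in[0,1]^N$ is a set which contains every $i$ with $y_i=1$ and no $i$ with $y_i=0$. Every rounding $A$ of $a(x)$ has at most $c$ cuts. Indeed, we can choose a point inside each $[i-1,i]$ which is positive exactly when $i\in A$, and the sign changes at most $c$ times along $[0,N]$.

Suppose that $F(x,u)=0$, and let $Y$ be any rounding of $y(x,u)$. We show that $Y\in\mathcal B'$.

First, $\sum_iy_iv_i=\frac12\sum_is_iv_i$ has norm at most $D/2$, and $y$ has at most $c+1$ fractional coordinates. Hence $\|\sum_{i\in Y}v_i\|\le D/2+c+1$.

Next, working one coordinate at a time, write $Y=A\cap S$, where $A$ is a rounding of $a(x)$ and $S$ is a rounding of $s(u)$. Then $S$ is $S_{\lfloor u\rfloor}$ or $S_{\lceil u\rceil}$, so the indicator of its cuts differs from $g(u)$ in at most two coordinates. The number of cuts of $S$ which lie in $A$ is therefore at most
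$$\sum_ia_ig_i+c+2=\tfrac12\sum_ig_i+c+2\le\tfrac q2+c+2.$$
Every other cut of $Y$ is a cut of $A$. So $Y$ has at most $q/2+2c+2$ cuts, and $Y\in\mathcal B'$.

**Joining the halves.** The roundings of a vector form a subcube. So for each zero $(x,u)$ of $F$, the roundings of $y(x,u)$ all lie in one path component of $\mathcal B'$. This component is locally constant on the zero set, because a rounding of $y$ is also a rounding of every vector close enough to $y$.

Let $X_0$ consist of those zeros $(x,u)$ for which the components assigned to $(x,u)$ and to $(-x,u)$ both contain $\emptyset$. This set is symmetric, is open and closed in the zero set, and contains $\mathbb S^c\times\{0\}$. By Lemma 2.2 it contains a point $(x,T)$.

Let $H$ be a rounding of $y(x,T)=a(x)$. Then $[N]\setminus H$ is a rounding of $y(-x,T)$. Thus $\mathcal B'$ contains a path from $\emptyset$ to $H$ and a path from $\emptyset$ to $[N]\setminus H$. The complements of the sets on the second path join $[N]$ to $H$. This proves the claim. ∎

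### 2.3 Defining the flow

We treat Theorems 1.2 and 1.3 together.

- For Theorem 1.2, let $\Omega=\Omega(\boldsymbol d,t)$, $\Phi=0$ and $\lambda=0$. Let $\mathcal N$ be the set of near-realisations.
- For Theorem 1.3, let $\Omega=\Omega(\boldsymbol d)$. Let $\mathcal N$ be the set of graphs $Z$ with $\sum_v|\deg_Z(v)-d_v|\le h$.

Put $\omega(Z)=e^{-\Phi(\sigma(Z))}$ for every graph $Z$, so that $\pi=\omega/\omega(\Omega)$ on $\Omega$. Changing one pair changes $\omega$ by a factor of at most $\beta=e^{\lambda W}$. By stability there is a map $R:\mathcal N\to\Omega$ which fixes $\Omega$ and moves each graph a distance at most $k$. Put $q=4r+8$.

Let $G,G'\in\Omega$ be distinct, and let $H=G\triangle G'$. As in [4], a *pairing* $\psi$ matches, at each vertex, the incident edges of $G\setminus G'$ with those of $G'\setminus G$. The number of pairings is
$$\Psi(H)=\prod_v\bigl(\tfrac12\deg_H(v)\bigr)!.$$
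A pairing splits $H$ into closed alternating trails. List the edges of $H$ as $e_1,\dots,e_N$, one trail after another. Each trail starts with the least unused edge, traversed from its smaller end. This list depends only on $H$ and the pairs of $\psi$, and $N\le M$.

For $S\subseteq[N]$ define
$$Z_S=G\triangle\{e_i:i\in S\},\qquad L_S=G'\triangle\{e_i:i\in S\},\qquad\theta=|S|/N.$$
We call $L_S$ the *encoding* of $Z_S$.

Let $u_i=w(e_i)$ if $e_i\in G'$ and $u_i=-w(e_i)$ otherwise, and let $\bar u$ be the mean of these vectors. Apply Lemma 2.1 to $v_i=(u_i-\bar u)/(2W)$. We obtain a path of distinct sets $S$ from $\emptyset$ to $[N]$, each having at most $q$ cuts and satisfying
$$\begin{aligned}\|\sigma(Z_S)-(1-\theta)\sigma(G)-\theta\sigma(G')\|&\le qW,\\ \|\sigma(L_S)-\theta\sigma(G)-(1-\theta)\sigma(G')\|&\le qW.\end{aligned}\tag{2.2}$$
The resulting sequence of graphs $Z_S$ is the *guide* for $(G,G',\psi)$. It has at most $2M^q$ terms, since at most $2M^q$ sets have $q$ or fewer cuts.

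A pair of $\psi$ is *broken* if exactly one of its two edges has its index in $S$. Within each trail, the broken pairs are the cuts of $S$ inside that trail, possibly together with the pair formed by its first and last edges. This last pair can be broken only if the trail contains a cut. So at most $2q$ pairs are broken.

An unbroken pair has one edge in $Z_S$ and one in $L_S$. Hence each of these graphs has total degree error at most $2q\le h$. Together with (2.2), this gives $Z_S,L_S\in\mathcal N$.

Now apply $R$ to the guide. Consecutive images have the same number of edges and are within distance $2k+1$, so they differ by the replacement of at most $k$ edges. For Theorem 1.2 this takes at most one transition. For Theorem 1.3 we use the fact that two graphs with equal degrees, at distance at most $2k$, are joined by at most $k$ switches [8].

After erasing loops we have a simple path from $G$ to $G'$, along which we send $\pi(G)\pi(G')/\Psi(H)$ units. This defines the flow $f$, and proves irreducibility. We have $\ell(f)\le2kM^q$, and every graph on a path is within distance $5k$ of a term of its guide.

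## 3 Analysing the flow

We do not need to know how far a guide has progressed, since its current set $S$ has a short description.

**Lemma 3.1.** *Fix graphs $Z$ and $L$, and let $H=Z\triangle L$. At most $2M^{5q}\Psi(H)$ triples $(G,G',\psi)$ have a guide which contains $Z$ with encoding $L$. Each of them satisfies $G\triangle G'=H$.*

*Proof.* The last statement holds because $Z_S\triangle L_S=G\triangle G'$.

There are at most $M^{4q}$ choices for the set of broken pairs. At each vertex, the other pairs match the remaining edges of $Z\setminus L$ with the remaining edges of $L\setminus Z$. So there are at most $\Psi(H)$ ways to complete $\psi$.

The list $e_1,\dots,e_N$ is now determined, and there are at most $2M^q$ choices for $S$. Reversing the pairs indexed by $S$ in $Z$ and in $L$ recovers $G$ and $G'$. ∎

*Proof of Theorems 1.2 and 1.3.* By (2.2), convexity and the Lipschitz condition,
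$$\Phi(\sigma(Z_S))+\Phi(\sigma(L_S))\le\Phi(\sigma(G))+\Phi(\sigma(G'))+2\lambda qW.$$
That is, $\omega(G)\omega(G')\le\beta^{2q}\omega(Z_S)\omega(L_S)$.

Since $n\le M$, at most $M^{2j}$ graphs lie within distance $j$ of a given graph. In particular, the map $R$ shows that $\omega(\mathcal N)\le M^{2k}\beta^k\omega(\Omega)$.

By Lemma 3.1, the total flow whose guide contains a given graph $Z$ is at most
$$\sum_{L\in\mathcal N}\frac{2M^{5q}\beta^{2q}\,\omega(Z)\omega(L)}{\omega(\Omega)^2}\le2M^{5q+2k}\beta^{2q+k}\,\frac{\omega(Z)}{\omega(\Omega)}.$$
Given a transition $(X,Y)$, sum this over all $Z$ within distance $5k$ of $X$. We obtain
$$f(X,Y)\le2M^{5q+12k}\beta^{2q+6k}\,\pi(X).$$
For both chains $P(X,Y)\ge1/(2M^k\beta^4)$. Therefore
$$\rho(f)\le4M^{5q+13k}\beta^{2q+6k+4}.$$
Finally, $|\Omega|\le M^M$ and any two elements of $\Omega$ are within distance $M$, so $\log(1/\min\pi)\le M\log(M\beta)$. Both theorems now follow from (2.1). ∎

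## 4 Repairing a near-realisation

In this section $r,W,\gamma$ are fixed, and *bounded* means bounded in terms of them.

**Lemma 4.1.** *Under the hypotheses of Theorem 1.1, $(\boldsymbol d,t)$ is $k$-stable for some bounded $k$.*

The main difficulty is arithmetic. The small modifications which are widely available in a given graph may change $\sigma$ only within a proper sublattice of $\mathbb Z^r$. We reach the correct coset by copying a bounded part of an exact realisation.

We may assume that $M$ is large, since any two graphs on $[n]$ are within distance $M^2$.

An *arc* of a graph $G$ is an ordered edge $e=(a,b)$, with *tail* $e^-=a$ and *head* $e^+=b$. For vertices $x,y$ and arcs $e,f$, write $x\to e$, $e\to y$ or $e\to f$ when, respectively, $\{x,e^-\}$, $\{e^+,y\}$ or $\{e^+,f^-\}$ is a non-edge of $G$. A set of pairs or arcs *avoids* a set $U$ if it uses no vertex of $U$.

**Lemma 4.2.** *Assume (1.1), with $M$ large. Let $G$ have degrees at most $\boldsymbol d$ and at least $(M-h)/2$ edges. For any vertices $x,y$, possibly equal, and any set $U$ of bounded size, at least $\gamma M$ arcs $e$ avoid $U\cup\{x,y\}$ and satisfy $x\to e\to y$.*

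*Proof.* There are at least $M-h$ arcs. At most $J$ have their tail adjacent to $x$, and at most $J$ have their head adjacent to $y$. At most $2(|U|+2)d_{\max}=o(M)$ meet $U\cup\{x,y\}$. ∎

We call such an arc a *link* from $x$ to $y$. Replacing it by $\{x,e^-\}$ and $\{e^+,y\}$ adds one to the degree of $x$ and one to the degree of $y$.

*Proof of Lemma 4.1.* Let $Z$ be a near-realisation.

**Phase 1: correcting the degrees.** Delete edges at vertices whose degree is too large, until there are none. This takes at most $h$ deletions and does not increase the total degree error. The remaining deficit is even, so it can be removed by at most $h/2$ links. We reach a graph $G\in\Omega(\boldsymbol d)$ within distance $3h$ of $Z$, and
$$\|\sigma(G)-t\|\le4hW.$$
(So (1.1) alone makes $\boldsymbol d$ $3h$-stable when $M$ is large.) From now on, edges, non-edges and arcs refer to $G$.

**Phase 2: a lattice of available changes.** The *value* of a set $Q$ of pairs is $\sigma(G\triangle Q)-\sigma(G)$. Put $s=\lceil8W/\gamma\rceil$ and $\ell=2s+2\geq 8$. A *move* is a set $Q$ of at most $\ell$ pairs such that $G\triangle Q\in\Omega(\boldsymbol d)$.

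Let $u$ be a constant, specified below. Call $z\in\mathbb Z^r$ *plentiful* if every set of at most $u$ vertices is avoided by some move of value $z$. For each $z$ with $\|z\|\le\ell W$ which is not plentiful, choose a set of at most $u$ vertices which meets every move of value $z$. Let $U_0$ be the union of these sets. Then $U_0$ has bounded size, and
$$\text{every move which avoids }U_0\text{ has plentiful value.}\tag{4.1}$$

We claim that for every $\xi\in\mathbb R^r$ with $\sum_i|\xi_i|=1$, some plentiful $z$ satisfies $\xi\cdot z>0$.

Since $t$ is $\gamma$-interior, some $G'\in\Omega(\boldsymbol d)$ has $\xi\cdot(\sigma(G')-\sigma(G))\ge\gamma M-4hW$. Split $G\triangle G'$ into closed alternating trails. Each trail with at most $2s$ pairs is already a move. Cut each longer trail, by discarding non-edges, into open pieces of at most $2s-1$ pairs which begin and end with edges. This can be done with at most $M/s$ discarded pairs and at most $M/s$ open pieces in total.

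Discard the short trails and open pieces which meet $U_0$. There are at most $2|U_0|d_{\max}=o(M)$ of them. Complete each remaining open piece to a move, using a link between its ends which avoids $U_0$ and the vertices of that piece. Each link changes the value by at most $3W$.

Summed over all the resulting moves, the inner product of $\xi$ with the value is at least
$$\gamma M-4hW-4WM/s-o(M)>0.$$
So one of these moves has positive inner product with $\xi$, and the claim follows from (4.1).

By the claim, the plentiful vectors span $\mathbb R^r$ as a cone. For each plentiful $z$, some positive integer multiple of $-z$ is therefore a sum of plentiful vectors. Adding copies of $z$ shows that $-z$ is such a sum too. Hence the sums of plentiful vectors form a lattice $\Lambda$, of finite index $m$ in $\mathbb Z^r$.

Whatever the value of $u$, the set of plentiful vectors is one of the finitely many subsets of $\mathbb Z^r\cap[-\ell W,\ell W]^r$. So there are bounded integers $m_0$ and $b$, *independent of $u$*, such that:

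- $m\le m_0$;
- every vector of $\Lambda$ with norm at most $(4h+25m_0^2)W$ is a sum of at most $b$ plentiful vectors.

We take $u=50m_0^2+2\ell b$.

**Phase 3: connections with known residues.** A *connector* from $x$ to $y$ is a sequence $x\to e\to g\to f\to y$, where the arcs $e,g,f$ are vertex-disjoint and avoid $x$ and $y$. We regard it as a set of seven pairs: three edges and four non-edges. Reversing these pairs adds one to the degree of $x$ and one to the degree of $y$.

We construct functions $\varphi,\chi:[n]\to\mathbb Z^r$ with the following property.

> (∗) For all $x,y$ and every set $U$ of bounded size, there is a connector from $x$ to $y$ whose arcs avoid $U$ and whose value is congruent to $\varphi(x)+\chi(y)$ modulo $\Lambda$.

Fix an arc $o$ avoiding $U_0$. By Lemma 4.2, at least $\gamma M$ arcs $e$ satisfy $x\to e\to o$. Among these arcs, let $\varphi(x)$ be a most frequent value of
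$$w(xe^-)-w(e)+w(e^+o^-).$$
Similarly, among the arcs $f$ with $o\to f\to y$, let $\chi(y)$ be a most frequent value of
$$-w(o)+w(o^+f^-)-w(f)+w(f^+y).$$
Each most frequent value is attained by at least $\gamma M/(6W+1)^r$ arcs. Only $o(M)$ arcs meet any given bounded set.

Given $x,y,U$, we can therefore choose $e$ attaining $\varphi(x)$ and $f$ attaining $\chi(y)$, and then links $e\to g\to f$ and $f\to g'\to e$. We choose these four arcs to be vertex-disjoint and to avoid $U$, $U_0$, $x$, $y$ and the ends of $o$.

The closed sequences
$$e\to g\to f\to g'\to e\qquad\text{and}\qquad e\to o\to f\to g'\to e$$
are moves with eight pairs which avoid $U_0$. By (4.1) their values lie in $\Lambda$. The difference of these two values equals the value of the connector $x\to e\to g\to f\to y$ minus $\varphi(x)+\chi(y)$. This proves (∗).

**Phase 4: reaching the correct coset.** Take $G_0\in\Omega(\boldsymbol d,t)$. Split $G\triangle G_0$ into closed alternating trails, and orient each trail. Give each pair on these trails a *residue* in $\mathbb Z^r/\Lambda$:

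- a non-edge directed from $x$ to $y$ has residue $w(xy)-\varphi(x)-\chi(y)$;
- an edge directed from $y$ to $x$ has residue $-w(xy)+\varphi(x)+\chi(y)$.

The terms in $\varphi$ and $\chi$ cancel along each trail. So the residues sum to $t-\sigma(G)$ modulo $\Lambda$.

Choose a set $A$ of the non-edges on the trails so that, for each residue, the number chosen is congruent modulo $m$ to the total number with that residue. We may take $|A|\le m^2$.

Choose a set $B$ of the edges on the trails in the same way, with the extra requirement that $B$ contains the predecessor and successor of every element of $A$. After including those edges, fewer than $m$ further edges of each residue are needed. So we may take $|B|\le3m^2$.

Multiplication by $m$ annihilates $\mathbb Z^r/\Lambda$. Hence the residues of the pairs in $A\cup B$ also sum to $t-\sigma(G)$.

Delete $B$ from $G$ and add $A$. Each edge of $B$ vacates a head and a tail. Each element of $A$ occupies the head of its predecessor and the tail of its successor. This leaves $|B|-|A|$ vacant heads and equally many vacant tails.

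Match the vacant heads to the vacant tails. Join each matched head $x$ and tail $y$ by a connector from (∗), whose arcs avoid the vertices of $A\cup B$ and of all earlier connectors. The result is a simple graph $G_1\in\Omega(\boldsymbol d)$, within distance $4m^2+7\cdot3m^2=25m^2$ of $G$. Modulo $\Lambda$,
$$\sigma(G_1)-\sigma(G)\equiv\sum_{e\in A}w(e)-\sum_{e\in B}w(e)+\sum_{\text{vacant heads }x}\varphi(x)+\sum_{\text{vacant tails }y}\chi(y).$$
The right side is the sum of the residues of $A\cup B$. Therefore $t-\sigma(G_1)\in\Lambda$.

**Phase 5: reaching the target.** The vector $t-\sigma(G_1)$ has norm at most $(4h+25m_0^2)W$, so it is a sum of at most $b$ plentiful vectors. Realise these one at a time, by moves which avoid the vertices of $G\triangle G_1$ and of all earlier moves. At most $u$ vertices have to be avoided, so this is possible.

Applying these moves to $G_1$ gives an element of $\Omega(\boldsymbol d,t)$ within distance $3h+25m_0^2+\ell b$ of $Z$. ∎

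**Remark 4.3.** Suppose that all graphs are required to lie inside a given graph $\Gamma$. The proof of Theorem 1.2 is unchanged. So is this section, if "non-edge" means a pair in $\Gamma\setminus G$ and $J$ is replaced by
$$J+\max_x\sum_{a\ne x,\ xa\notin\Gamma}d_a.$$
Theorem 1.1 therefore holds in this setting too. In particular it applies to perfect matchings of graphs with minimum degree at least $(\frac12+\gamma)n$, with $\gamma$-interior prescribed numbers of edges in each of $r$ arbitrary edge sets.

## 5 Sampling and counting

To prove Theorem 1.4 we work with matchings, where a defect can always be repaired by deleting an edge.

Consider a graph on $\nu$ vertices, with edge vectors $w$ bounded by $W$ and a target $t$. For a set $Z$ of edges, put
$$\delta(Z)=\bigl|\,|Z|-\nu/2\,\bigr|+\|\sigma(Z)-t\|/W.$$
This is a convex function of $(|Z|,\sigma(Z)/W)$, and it changes by at most 2 when one edge is added or deleted. Let $\mathcal M_j$ be the set of matchings $I$ with $\delta(I)\le j$. Then $\mathcal M_0$ is the set of perfect matchings with $\sigma=t$, which we assume is nonempty.

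For $\lambda\ge0$, let $\pi_\lambda$ be the distribution on all matchings with weights $\omega=e^{-\lambda\delta}$. The *add–delete chain* is the lazy Metropolis chain for $\pi_\lambda$ which proposes to add or delete a uniformly random edge.

**Lemma 5.1.** *Fix $r$.*

1. *The add–delete chain satisfies $\tau(\varepsilon)\le(\nu e^\lambda)^{O(r)}(1+\log\varepsilon^{-1})$.*
2. *Suppose that $|\mathcal M_{h/2}|\le p'|\mathcal M_0|$. Put $q'=4r+12$ and $e^\lambda=2(1+2\nu^{9q'}p')$. Then $\pi_\lambda(\mathcal M_0)\ge1/(2p')$.*

*Proof.* Let $I\ne I'$ be matchings. List the $N\le\nu$ edges of $I\triangle I'$ along its paths and cycles, in an order which depends only on $I\triangle I'$. Construct a guide as in Section 2.3, using the $(r+1)$-dimensional vectors $(1,w(e)/W)$. Each set $S$ has at most $q'$ cuts. The analogue of (2.2) and convexity give
$$\begin{aligned}\delta(Z_S)&\le(1-\theta)\delta(I)+\theta\delta(I')+2q',\\ \delta(L_S)&\le\theta\delta(I)+(1-\theta)\delta(I')+2q'.\end{aligned}\tag{5.1}$$
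No pairing is needed here, so at most $2\nu^{q'}$ pairs $(I,I')$ give rise to a given $(Z_S,L_S)$.

Each of $Z_S$ and $L_S$ has at most $2q'$ vertices of degree 2, and none of larger degree. Deleting at most $2q'$ edges by a fixed rule gives matchings $R(Z_S)$ and $R(L_S)$. This increases $\delta$ by at most $4q'$.

(1) Join consecutive matchings $R(Z_S)$ by first deleting and then adding edges. Every matching on the resulting path is within distance $6q'+1$ of a term of the guide, and the path has length $\nu^{O(r)}$. By (5.1),
$$\omega(I)\omega(I')\le e^{4\lambda q'}\omega(Z_S)\omega(L_S).$$
The encodings lie within distance $2q'$ of matchings, so their total weight is at most $(\nu e^\lambda)^{O(r)}$ times that of all matchings. Summing as in Section 3, the flow through any transition out of $X$ is at most $(\nu e^\lambda)^{O(r)}\pi_\lambda(X)$.

Nonzero transition probabilities are at least $e^{-2\lambda}/\nu^2$. Also $\delta\le2\nu$ on matchings, so $\log(1/\min\pi_\lambda)\le\nu\log\nu+2\lambda\nu$. Now apply (2.1).

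(2) Let $j>h/2$ be an integer, and take $I\in\mathcal M_0$ and $I'\in\mathcal M_j\setminus\mathcal M_{j-1}$. Along the guide, $\theta\delta(I')$ passes from $0$ to $\delta(I')>h/2$, in steps of size $\delta(I')/N\le2$. So some set $S$ has
$$6q'+1\le\theta\delta(I')\le6q'+3.$$
By (5.1),
$$\delta(R(Z_S))\le12q'+3\le h/2,\qquad\delta(R(L_S))\le\delta(I')-1.$$
Each application of $R$ can be undone in at most $\nu^{4q'}$ ways. Hence the map $(I,I')\mapsto(R(Z_S),R(L_S))$ is at most $2\nu^{9q'}$-to-one, and
$$|\mathcal M_0|\,\bigl(|\mathcal M_j|-|\mathcal M_{j-1}|\bigr)\le2\nu^{9q'}\,|\mathcal M_{h/2}|\,|\mathcal M_{j-1}|.$$
Thus $|\mathcal M_j|\le\frac12e^\lambda|\mathcal M_{j-1}|$. The total weight of all matchings is therefore at most
$$|\mathcal M_{h/2}|+\sum_{j>h/2}e^{-\lambda(j-1)}|\mathcal M_j|\le2|\mathcal M_{h/2}|\le2p'|\mathcal M_0|.\qquad∎$$

*Proof of Theorem 1.4.* We use Tutte's construction [22]. For each edge $e=xy$ of $\Gamma$, take nodes $e_x,e_y$, joined by a *middle edge* with vector $w(e)$. For each vertex $x$, take $d_x$ further nodes, each joined to every $e_x$ by an edge with vector $0$. Use the target $\sigma(\Gamma)-t$. The new graph has $\nu=O(n^2)$ nodes.

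For a matching $I$, let $G(I)$ consist of those $e\in\Gamma$ whose middle edge is not in $I$. This maps $\mathcal M_0$ onto $\Omega$, and every element of $\Omega$ has exactly $\prod_xd_x!$ preimages in $\mathcal M_0$.

In general, the total degree error of $G(I)$ is at most the number of unmatched nodes. So $G(I)$ is a near-realisation whenever $I\in\mathcal M_{h/2}$. Given $G(I)$ and the set of at most $h$ unmatched nodes, there are at most $\prod_xd_x!$ possibilities for $I$. Hence Lemma 5.1(2) applies with $p'=(\nu+1)^hp$, and $e^\lambda$ is polynomial in $n$ and $p$.

By Lemma 5.1(1) we can sample from $\pi_\lambda$, to any inverse polynomial accuracy, in polynomial time. Rejecting samples outside $\mathcal M_0$ gives the sampler for $\Omega$.

For counting, let $\mathcal Z(\mu)=\sum_Ie^{-\mu\delta(I)}$, so that $|\mathcal M_0|=\mathcal Z(\lambda)\,\pi_\lambda(\mathcal M_0)$. The second factor is at least $1/(2p')$, and can be estimated by sampling. The number $\mathcal Z(0)$ of all matchings has an FPRAS [15].

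Divide $[0,\lambda]$ into $\lceil2\lambda\nu\rceil$ equal steps. For consecutive values $\mu<\mu'$, the ratio $\mathcal Z(\mu')/\mathcal Z(\mu)$ is the mean under $\pi_\mu$ of $e^{-(\mu'-\mu)\delta}$, a variable with values in $[e^{-1},1]$. Each of these polynomially many ratios can be estimated using Lemma 5.1(1). Multiplying the estimates, and dividing by $\prod_xd_x!$, approximates $|\Omega|$. ∎

*Proof of Theorem 1.1.* By Lemma 4.1, $(\boldsymbol d,t)$ is $k$-stable for some $k$ depending only on $r,W,\gamma$. Part (1) follows from Theorem 1.2, with $K=k$. Stability also shows that there are at most $M^{2k}|\Omega(\boldsymbol d,t)|$ near-realisations. So part (2) follows from Theorem 1.4, with $\Gamma$ complete and $p=M^{2k}$. ∎

## 6 Neither hypothesis can be omitted

Both examples have a single side constraint.

**A boundary target.** Let $n\ge4$ be even and let all degrees equal 1. Let $w$ be the indicator of a Hamilton cycle, and take $t=n/2$. Then $\Omega(\boldsymbol d,t)$ consists of two disjoint perfect matchings. The $K$-switch chain is not irreducible unless $K\ge n/2$.

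**An unrestricted degree sequence.** Let $n=6m$, where $4$ divides $m$. Let $T$ be the graph in which $\{i,j\}$, for $i<j$, is an edge exactly when $j$ is even.

Let $A$ be the set of odd vertices in $(2m,4m]$, and let $A'$ be the set of even vertices in $(4m,6m]$. Choose two $(m/2)$-regular bipartite graphs $B,B'$ between $A$ and $A'$ which share exactly half their edges; circulant graphs will do. Let $\boldsymbol d$ be the degree sequence obtained from $T$ by deleting $B$ and the two edges $e_1=\{1,m\}$ and $e_2=\{m+1,2m\}$.

For $G\in\Omega(\boldsymbol d)$, put $D_v=(-1)^{v+1}(d_v-\deg_T(v))$. A pair $i<j$ in $G\triangle T$ contributes $+1$ to $D_j$. It contributes $-1$ to $D_i$ if $j-i$ is odd, and $+1$ otherwise. Since $\sum_vD_v=0$, only pairs with $j-i$ odd occur.

So the sets $G\triangle T$ are exactly the 0–1 flows, along increasing arcs of odd length, with net inflow $D$. Such a flow has three independent parts:

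- a path from $1$ to $m$;
- a path from $m+1$ to $2m$;
- a flow on $(2m,6m]$.

The choices for each path correspond to compositions of $m-1$ into odd parts, so there are $e^{\Omega(m)}$ of them.

Let $w$ equal 1 on $e_1$ and $e_2$, 2 on $B$, and 0 elsewhere. Take $t=\sigma(T)-1-m^2/2$. This value is attained when the third part is $B'$. Taking instead $B$, or its bipartite complement, changes $\sigma$ by $\pm m^2/2$. Since $M\le36m^2$, the target is $\frac1{72}$-interior.

By parity, in each element of $\Omega(\boldsymbol d,t)$ exactly one of the two paths is a single arc. This splits $\Omega(\boldsymbol d,t)$ into two equal halves. A $K$-switch can leave either half only from a graph whose other path has at most $2K$ arcs. These graphs form a fraction at most $m^{2K}e^{-\Omega(m)}$ of that half.

For every fixed $K$, the mixing time is therefore at least $e^{\Omega(n)}$. So rapid mixing for all degree sequences [17] does not survive even one interior side constraint.
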